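\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newenvironment{proof}[1][Proof]{\noindent\textbf{#1.} }{\ \rule{0.5em}{0.5em}\bigskip}
\newcommand{\step}[1]{\smallskip\noindent\textbf{Step #1:}}
\newcommand{\dR}{{\mathbb R}}
\newcommand{\dZ}{{\mathbb Z}}
\newcommand{\dT}{{\mathbb T}}
\newcommand{\calG}{{\cal G}}
\newcommand{\calN}{{\cal N}}
\newcommand{\calS}{{\cal S}}
\newcommand{\loc}{{\rm loc}}
\newcommand{\Map}{{\rm Map}}
\newcommand{\id}{{\rm id}}
\newcommand{\ep}{\varepsilon}

\begin{document}

\title{Monovex Sets in Infinite Dimensions}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A set is \emph{monovex} if any two of its points are joined, inside the set, by a path along which every coordinate is monotone. Buhovsky, Solan, and Solan proved that open monovex sets and closed monovex sets in $\dR^n$ are contractible, and asked what happens in infinite dimensions. We construct a closed monovex subset of the Hilbert space $\ell_2$ that is not contractible, although all its homotopy groups vanish. We also settle the question for the other classical sequence spaces: both results hold in $c_0$, only the one on open sets holds in $\ell_p$ for $1\le p<\infty$, and neither holds in $\ell_\infty$.
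\end{abstract}

\section{Introduction}

Monovexity is the weakening of convexity in which line segments are replaced by coordinatewise monotone paths. Buhovsky, Solan, and Solan (2016), motivated by a fixed-point problem in stochastic games, showed that a monovex subset of $\dR^n$ is contractible if it is open or closed. They left open whether this remains true in infinite dimensional spaces.

Positive results in this direction come from approximation theory, where monotonicity is required of all extreme functionals of the dual ball. Alimov (2014) proved that compact sets of this kind in separable Banach spaces are cell-like, and Tsar'kov (2017, 2018) studied their continuous near-best selections.

Our main result is that the theorem on closed sets fails in Hilbert space. No sphere detects this failure, because closed monovex subsets of $\ell_2$ have trivial homotopy groups. The obstruction comes instead from the methods used to construct infinite dimensional compacta of finite cohomological dimension (Dranishnikov, 1988). We use the complexes of Edwards and Walsh (Walsh, 1981), and the idea of Dydak and Walsh (1993), developed by Levin (2001), of keeping maps essential by means of the Sullivan conjecture (Miller, 1984). An earlier use of such compacta in linear spaces is the metric linear space of Cauty (1994) that is not an absolute retract.

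\section{Definition and Main Results}

Let $X$ be $c_0$ or $\ell_p$, $1\le p\le\infty$.

\begin{definition}
A path in $X$ is \emph{monotone} if it is norm continuous and each of its coordinates is nondecreasing or nonincreasing. A nonempty set $A\subseteq X$ is \emph{monovex} if every two points of $A$ are the endpoints of a monotone path in $A$.
\end{definition}

The \emph{b-hull} of a finite set is the smallest product of intervals that contains it. If $z$ lies in the b-hull of $\{x,y\}$, then a monotone path from $x$ to $z$ followed by one from $z$ to $y$ is monotone.

We work with sequence spaces because in nonatomic spaces the question has an immediate answer.

\begin{example}
The indicators of the arcs $[t,t+\frac12)$ form a circle in $L_p(\dR/\dZ)$, $p<\infty$. As $t$ moves by at most $\frac12$, the value at each point changes at most once. Hence this circle is monovex in the pointwise sense.
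\end{example}

We first record what survives. The proof adapts the midpoint construction of Buhovsky, Solan, and Solan (2016, Proposition 3.1).

\begin{theorem}
\label{theorem:positive}
Let $A$ be a monovex subset of $X=c_0$ or $X=\ell_p$, $1\le p<\infty$.
\begin{enumerate}
\item[(a)] If $A$ is open, it is contractible.
\item[(b)] If $A$ is closed, all its homotopy groups are trivial.
\item[(c)] If $A$ is closed and $X=c_0$, then $A$ is a retract of $X$, hence contractible.
\end{enumerate}
\end{theorem}

\begin{proof}
(a) For large $n$, the intersection of $A$ with the span of the first $n$ unit vectors is an open monovex subset of $\dR^n$, hence contractible. Every compact subset of $A$ can be moved linearly within $A$ to such an intersection, by truncation. Thus $A$ has trivial homotopy groups, and being open in a normed space, it is contractible.

Now let $A$ be closed. We claim that every map from the vertices of a simplicial complex to $A$ has a continuous extension into $A$ that sends each simplex into the b-hull of its vertex values. Subdivide barycentrically again and again. Assign a coordinate $i$ to each round, using every coordinate infinitely often. For each simplex, join by a monotone path in $A$ two vertex values at which coordinate $i$ is smallest and largest. Send the barycenter to a point of this path at which coordinate $i$ is the average of the two. The b-hull of a new simplex lies in that of the old one, and its width in coordinate $i$ is at most half as large. Since b-hulls in $X$ are compact, their diameters tend to $0$ uniformly on each original simplex. The limit is the desired extension.

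(b) Given $f:S^k\to A$, triangulate the open ball so that the diameters of the simplices tend to $0$ near $S^k$. Give each vertex the value of $f$ at a nearest point of $S^k$, and apply the claim. If $k+2$ points are within $r$ of a point $a$, then their b-hull is within $(k+2)r$ of $a$. Hence we obtain a continuous extension of $f$ to the closed ball.

(c) Take a locally finite open cover of $X\setminus A$ by sets $U\subseteq B(x_U,d(x_U,A)/4)$, and points $a_U\in A$ with $\|a_U-x_U\|\le 2d(x_U,A)$. Map $X\setminus A$ to the nerve by a partition of unity, and the nerve to $A$ by the claim. For $x\in U$ and $a\in A$ we have $\|a_U-a\|\le4\|x-a\|$. Balls in $c_0$ contain the b-hulls of their finite subsets, so the map extends continuously by the identity on $A$.
\end{proof}

In $\ell_\infty$ the b-hulls are not compact, and none of this remains true.

\begin{theorem}
\label{theorem:infty}
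The space $\ell_\infty$ contains a closed monovex set and an open monovex set that are not simply connected.
\end{theorem}

\begin{proof}
The compact space $\Omega=\{1,2,3,4\}^{\mathfrak c}$ is separable. Restriction to a countable dense set embeds $C(\Omega)$ isometrically in $\ell_\infty$. We construct increasing closed sets $A_\alpha\subset C(\Omega)$, $\alpha<\mathfrak c$, whose members depend only on the coordinates $\omega_\beta$ with $\beta\le\alpha$. We color their points by $\dZ/5\dZ$ so that points at distance less than $1$ have equal or adjacent colors.

Let $A_0$ be a large planar circle, divided into five equal arcs that are colored consecutively. At a limit stage take the closure of the union, and give each new point a color that occurs infinitely often along a sequence converging to it.

At stage $\alpha+1$ we treat a pair of distinct points $a,b\in A_\alpha$. Add the monotone path
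\[ x_t=a+\min\{1,\max\{0,t+1-\omega_{\alpha+1}\}\}\,(b-a),\qquad 0\le t\le4. \]
Color $x_t$ like $a$ for $t\le1$ and like $b$ for $t\ge3$. For $1<t<3$ use one color that lies on the shortest arc between these two and is equal or adjacent to both. For $c\in A_\alpha$ we have $\|x_t-c\|\ge\|a-c\|$ if $t\le3$, and $\|x_t-c\|\ge\|b-c\|$ if $t\ge1$. Moreover, $\|x_t-x_{t'}\|=\|a-b\|$ if $t\le1$ and $t'\ge3$. Hence the condition on colors is preserved.

There are only $\mathfrak c$ pairs in $C(\Omega)$. We schedule each of them at unboundedly many stages, and treat it whenever it lies in $A_\alpha$. Then $A=\bigcup_\alpha A_\alpha$ is monovex, and it is closed because $\mathfrak c$ has uncountable cofinality.

Let $U$ be the open $\frac12$-neighborhood of $A$ in $\ell_\infty$, and let $A^c$ be the set of points of color $c$. The function
\[ x\mapsto\sum_c\max\{0,\tfrac12-d(x,A^c)\}\,e^{2\pi ic/5} \]
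does not vanish on $U$ and winds once along $A_0$. So neither $A$ nor $U$ is simply connected.

Finally, $U$ is monovex. Let $x,y$ be within $r<\frac12$ of $a,b\in A$, respectively, and let $\gamma$ be a monotone path in $A$ from $a$ to $b$. If $(b_i-a_i)(y_i-x_i)>0$, let $\gamma_i'(t)$ be the point nearest to $\gamma_i(t)$ in the interval between $x_i$ and $y_i$. Otherwise let $\gamma'_i(t)=x_i$. Then $\|\gamma'(t)-\gamma(t)\|\le r$. The segment from $x$ to $\gamma'(0)$, the path $\gamma'$, and the segment from $\gamma'(1)$ to $y$ form a monotone path in $U$.
\end{proof}

Our main theorem shows that part (b) of Theorem \ref{theorem:positive} cannot be improved to contractibility.

\begin{theorem}
\label{theorem:main}
For every $p\in[1,\infty)$, the space $\ell_p$ contains a closed monovex set that is not contractible.
\end{theorem}

In $\ell_1$ the monotone paths are exactly the geodesics. Thus $\ell_1$ has a closed geodesic subset that is not contractible, although every such subset has trivial homotopy groups.

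The idea of the proof is as follows. A point of our set has two parts. The first is a vector $x\ge0$, which certifies the points $z\le x$ of a compact set $Z$. A vector of bounded norm certifies only a few points at each scale. The second part records a position in a torus, and it can leave the torus in two ways, called $+$ and $-$. Each way requires a certified point that has the matching sign and is located near that position. Every point of $Z$ has a sign, and this provides the monotone paths. A contraction, however, must choose its way out continuously, so it has to supply some parts of $Z$ with certified points of the opposite sign. We build $Z$ so that this is impossible.

We do not know whether $c_0$ is the only space with an unconditional basis in which all closed monovex sets are contractible.

\section{Proof of Theorem \ref{theorem:main}}

Write $I=[0,1]$, and let $\ell_1^+$ be the nonnegative cone of $\ell_1$. The \emph{multiplicity} of a cover is the largest number of its sets with a common point. A finite closed cover of a compact metric space can be enlarged slightly to an open cover with the same nerve.

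The theorem follows from a quantitative statement.

\begin{proposition}
\label{prop:main}
For every integer $C\ge3$ there are a closed monovex set $A_C\subseteq\ell_1^+$ containing $0$ and a compact set $Z_C\subseteq A_C$ of points of norm at most $3$, such that $Z_C$ cannot be contracted to $0$ within $\{a\in A_C\colon\|a\|\le C\}$.
\end{proposition}

Indeed, place the sets $A_C/C$ in disjoint groups of coordinates, and let $A$ be their union. This set is closed. It is monovex, because points in different groups can be joined through $0$. The projection $p_C$ onto the $C$'th group maps $A$ onto $A_C/C$.

Suppose that $H:A\times I\to A$ contracts $A$ to $0$. The path $H(0,\cdot)$ is compact, so $\|p_CH(0,t)\|\le\frac12$ for all $t$ once $C$ is large. By continuity, for large $C$ we also have $\|H(z,t)-H(0,t)\|\le\frac12$ for all $z\in Z_C/C$ and all $t$. Then $(z,t)\mapsto Cp_CH(z/C,t)$ contradicts Proposition \ref{prop:main}. This settles the case $p=1$. The other cases follow because $x\mapsto(x_i^{1/p})_i$ is a homeomorphism of $\ell_1^+$ onto the nonnegative cone of $\ell_p$ that preserves monotone paths.

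For the rest of the paper fix $C$, and set $n:=24C$ and $D:=200n$. Let $\dT:=(\dR/100\dZ)^n$, with the maximum metric. Two maps into $\dT$ at distance less than $50$ are homotopic.

\subsection{The Monovex Set}
\label{section:set}

A \emph{marker} is a pair $(i,c)$ with $1\le i\le n$ and $c\in\dZ/100\dZ$. The markers with a given $i$ form the $i$'th \emph{dial}. We write $u\in[0,1]^D$ as a family of points $u_m\in[0,1]^2$, one for each marker $m$. The marker is \emph{active} if $u_m\ne(0,0)$ and \emph{full} if $u_m=(1,1)$. We call $u$ a \emph{state} if in each dial the active markers are contained in a pair $\{(i,c),(i,c+1)\}$. The set $Q$ of states is compact.

The boundary of the square consists of two monotone arcs from $(0,0)$ to $(1,1)$: the arc $\Lambda^+$ through $(1,0)$ and the arc $\Lambda^-$ through $(0,1)$. Let $\sigma\in\{+,-\}$. A marker $m$ \emph{needs} $\sigma$ if $u_m\notin\Lambda^{-\sigma}$. The \emph{$\pm$-helper} of $(i,c)$ is $(i,c\pm1)$. A state \emph{calls} $\sigma$ if some marker needs $\sigma$ and its $\sigma$-helper is not full. Denote by $B(u)$ the set of active markers. Denote by $B^\sigma(u)$ the union of $B(u)$ and the set of $\sigma$-helpers of markers that need $\sigma$.

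Let $Z\subset\ell_1^+$ be a compact set that is covered by two closed subsets $Z^+$ and $Z^-$, and let $\loc:Z\to\dT$ be continuous. These data will be constructed later. A \emph{certificate} for $x\in\ell_1^+$ is a point $z\in Z$ with $z\le x$ coordinatewise. It is a \emph{$\sigma$-certificate} if $z\in Z^\sigma$. It is \emph{$a$-close} to a set $B$ of markers if $\loc(z)_i$ is within $a$ of $c$ for every $(i,c)\in B$.

Let $A$ be the set of all $(x,u)\in\ell_1^+\times Q$ such that $u=0$ or the following two conditions hold:
\begin{enumerate}
\item[(A1)] Some certificate for $x$ is $1$-close to $B(u)$.
\item[(A2)] If $u$ calls $\sigma$, then some $\sigma$-certificate for $x$ is $2$-close to $B^\sigma(u)$.
\end{enumerate}

\begin{lemma}
\label{lemma:monovex}
The set $A$ is closed and monovex.
\end{lemma}

\begin{proof}
Being active, needing $\sigma$, and calling $\sigma$ are open conditions. Since $Z^+$ and $Z^-$ are compact, it follows that $A$ is closed.

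To join $(x,u)$ to $(x',u')$, first raise $x$ to $\max\{x,x'\}$, then move $u$ to $u'$, and then lower the vector to $x'$. Raising the vector preserves certificates. So it suffices to fix $x$, to call $u$ \emph{allowed} if $(x,u)\in A$, and to join any two allowed states $u,u'$ by a monotone path of allowed states. We may assume that $x$ has a certificate, so that (A1) holds for the state $0$ as well. Let $J(u)$ be the set of markers that need $-$.

\step{1} If a $+$-certificate is $1$-close to $B(u)$, then an allowed monotone path joins $u$ to a state $v$ in the b-hull of $\{u,u'\}$ with $B(v)\subseteq B(u)\cap B(u')$ and $J(v)\subseteq J(u)\cap J(u')$.

No marker will become active, so the given certificate takes care of (A1) and of all calls of $+$. Say that a marker is \emph{retained} if it is full in $u$ and is the $-$-helper of a marker in $J(u)\cap J(u')$.

Move each active, nonretained marker $m$ with $u'_m\in\Lambda^+$ from $u_m$ to $u'_m$. Do so one marker at a time, treating $(i,c+1)$ before $(i,c)$. Move along $\Lambda^+$ if $u_m\in\Lambda^+$, and along a segment otherwise. The sets $B$, $J$, and $B^-$ can only shrink. A full marker $(i,c)$ is moved only if $(i,c+1)\notin J(u)\cap J(u')$, and in that case $(i,c+1)$ does not need $-$ by then. Thus $-$ is called along the way only if $u$ calls it, and the path is allowed.

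Now $J\subseteq J(u)\cap J(u')$, and every active marker is retained or belongs to $B(u')$. Hence $B^-\subseteq B^-(u')$. If some retained marker is inactive in $u'$, then $u'$ calls $-$. The certificate that (A2) provides for $u'$ then allows us to lower all such markers to $(0,0)$ along $\Lambda^+$. The resulting state is $v$.

\step{2} Conclusion.

Suppose that some pair $u,u'$ cannot be joined, and choose it with $|B(u)|+|B(u')|$ minimal. For $v$ as in Step 1, the pair $v,u'$ cannot be joined either. Step 1 and its mirror image, in which $+$ and $-$ are exchanged, therefore give $B(u)=B(u')$. So one certificate is $1$-close to both sets, and by symmetry we may assume that it is a $+$-certificate. Among the pairs with this active set that cannot be joined, choose one with $|J(u)|+|J(u')|$ minimal. Step 1 gives $J(u)=J(u')$.

Now move the markers in $J(u)$ along segments and all other markers along $\Lambda^+$. Since $[0,1]^2\setminus\Lambda^+$ is convex, the sets $B$ and $J$ are constant along this path. A marker that is full at both ends stays full. So if a state on the path calls $-$, then so does $u$ or $u'$, and the same certificate serves the whole path. The path is allowed, a contradiction.
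\end{proof}

We next describe the states that call nothing. An active marker that is not full needs at least one sign. It follows that in such a state each dial is either inactive or lies on the following simple closed curve, parametrized by $y\in\dR/100\dZ$. For $y\in[c,c+\frac12]$, marker $c$ is full while marker $c+1$ rises along $\Lambda^-$. For $y\in[c+\frac12,c+1]$, marker $c+1$ is full while marker $c$ descends along $\Lambda^+$.

The product of these curves is an embedding $\tau:\dT\to Q$, and $(z,\tau(\loc\,z))\in A$ for all $z\in Z$. Extend $\tau^{-1}$ to a continuous map $r:U\to\dT$ on an open neighborhood $U$ of $\tau(\dT)$ in $\dR^D$. Take $U$ so small that in every state $u\in U$ each dial $i$ has an active marker $(i,c)$ with $c$ within $1$ of $r(u)_i$.

Let $\calN\subset U$ be a compact neighborhood of $\tau(\dT)$. Every state in $\partial\calN$ calls some sign. Hence $\partial\calN\cap Q$ is covered by two open sets $\Omega^+$ and $\Omega^-$, with compact closures in $U$, such that all states in the closure of $\Omega^\sigma$ call $\sigma$. By compactness there is $\ep>0$ with the following properties, where $|\cdot|$ is the maximum norm.
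\begin{enumerate}
\item[(E1)] Every point of $\partial\calN$ within $\ep$ of $Q$ lies in $\Omega^+\cup\Omega^-$.
\item[(E2)] If $w\in\Omega^\sigma$, $u\in Q$, and $|u-w|<\ep$, then $u$ calls $\sigma$, $u\in U$, and $d(r(u),r(w))\le1$.
\item[(E3)] If $|w-\tau(y)|<\ep$, then $w\in\calN$ and $d(r(w),y)\le1$. If $|w|<\ep$, then $w\notin\calN$.
\end{enumerate}

\subsection{Resolutions}

Let $Y$ be a simply connected finite CW-complex, and let $Y\to\widehat Y$ be its $2$-adic completion. A map into $Y$ is \emph{$2$-essential} if its composition with $Y\to\widehat Y$ is not homotopic to a constant. Call a CW-complex $F$ \emph{invisible} if the inclusion of the constant maps $\widehat Y\to\Map(F,\widehat Y)$ is a weak equivalence. We use the following known facts.
\begin{enumerate}
\item[(F1)] The map $Y\to\widehat Y$ is an isomorphism on mod $2$ homology, and $\pi_i(\widehat Y)$ is naturally the tensor product of $\pi_i(Y)$ with the $2$-adic integers. Every mod $2$ homology equivalence of CW-complexes induces a weak equivalence on $\Map(\cdot,\widehat Y)$ (Bousfield and Kan, 1972).
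\item[(F2)] A map from a CW-complex to $\widehat Y$ is null-homotopic if it is null-homotopic on every finite subcomplex (Sullivan, 1974).
\item[(F3)] The space $K(\dZ/2,1)$ is invisible. This is the theorem of Miller (1984), which applies to every simply connected target whose mod $2$ homology vanishes in high degrees.
\item[(F4)] If $E\to B$ is a fibration with connected base and invisible fiber, then $\Map(B,\widehat Y)\to\Map(E,\widehat Y)$ is a weak equivalence. This is Zabrodsky's lemma (see Miller, 1984, or Neisendorfer, 2010).
\end{enumerate}

By (F3) and (F4) the spaces $K(\dZ/2^s,1)$ are invisible, and hence so is their telescope $K(\dZ/2^\infty,1)$. This telescope is mod $2$ equivalent to $K(\dZ,2)$. Applying (F4) to path fibrations and to products, we see that $K(\dZ^s,m)$ is invisible for all $s\ge0$ and $m\ge2$.

The next lemma replaces a polyhedron by one that looks two-dimensional to all polyhedra of a given dimension, while a given map stays $2$-essential.

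\begin{lemma}
\label{lemma:resolution}
Let $L$ be a compact polyhedron with a metric, let $O\subseteq L\times I$ be open, and let $g:O\to Y$ be $2$-essential. For every $k$ and every $\rho>0$ there are a compact polyhedron $M$ and a map $\pi:M\to L$ such that:
\begin{enumerate}
\item[(R1)] The map $g\circ(\pi\times\id)$ is $2$-essential on $(\pi\times\id)^{-1}(O)$.
\item[(R2)] For every compact polyhedron $G$ of dimension at most $k$ and every map $f:G\to M$, there is a finite closed cover of $G$, of multiplicity at most $3$, by sets whose images under $\pi f$ have diameter at most $\rho$.
\end{enumerate}
\end{lemma}

\begin{proof}
We use induction on $k$. For $k\le2$ take $M=L$. Let $k\ge3$, put $m:=k-1$, and let $\pi':L'\to L$ satisfy the lemma for $m$ and $\rho/3$. Set $g':=g\circ(\pi'\times\id)$. Triangulate $L'$ and $I$ so finely that $\pi'$ maps each simplex to a set of diameter at most $\rho/3$, and that $g'$ is defined and $2$-essential on a subcomplex $S$ of the product $L'\times I$. The latter is possible by (F2).

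We recall the Edwards--Walsh complex $\omega:E\to L'$. It is a union of subcomplexes $E_\Delta$, one for each simplex $\Delta$ of $L'$, with $E_\Delta\cap E_{\Delta'}=E_{\Delta\cap\Delta'}$ and $\omega(E_\Delta)\subseteq\Delta$. If $\dim\Delta\le m$, then $E_\Delta=\Delta$ and $\omega$ is the identity on it. Otherwise $E_\Delta$ is obtained from the union of the complexes of the proper faces by attaching cells of dimension at least $m+2$ that kill the homotopy groups above degree $m$. The map $\omega$ extends over these cells because $\Delta$ is convex. The $(m+1)$-skeleton of $E_\Delta$ is the $m$-skeleton of $\Delta$. Hence $E_\Delta$ is a $K(\dZ^s,m)$ for some $s\ge0$, and so it is invisible.

Let $E_S$ be the union of the sets $E_\Delta\times e$ over the cells $\Delta\times e$ of $S$. Over each closed cell, $\omega\times\id$ induces a weak equivalence on $\Map(\cdot,\widehat Y)$. Gluing one cell at a time, we obtain the same for $E_S\to S$. Thus $g'\circ(\omega\times\id)$ is $2$-essential on $E_S$. By (F2) it is $2$-essential on $E_S\cap(E'\times I)$ for some finite subcomplex $E'\subseteq E$. A finite CW-complex is a retract of a compact polyhedron, so let $\beta:M\to E'$ be such a retraction. Then $\pi:=\pi'\omega\beta$ satisfies (R1).

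Let $f:G\to M$ be as in (R2). Push $\beta f$ off the cells of dimension at least $m+2$, in order of decreasing dimension. A point that starts in $E_\Delta$ stays in $E_\Delta$. We obtain a map $f'$ from $G$ to the $m$-skeleton of $L'$ such that $f'(a)$ and $\omega\beta f(a)$ lie in a common simplex for every $a\in G$. Apply the induction hypothesis to the inclusion of this skeleton, and pull the resulting cover back by $f'$. This proves (R2).
\end{proof}

\subsection{Sparse Sets}

We will construct a tree of compact polyhedra, called \emph{nodes}. The root is $L_0:=\dT$. Each $L_j$ has two children, $P_j$ and $L_{j+1}$, and each child has a map $\pi$ to its parent. The nodes $P_j$ have no children. A point of a node lies \emph{over} that node and over its ancestors. Its image in $L_0$ is denoted by $\loc$.

For a node $M$ at depth $j$ set $N_M:=2^jC$. Each node has a metric for which $\pi$ is $1$-Lipschitz, a number $\delta_M\in(0,1]$, and a triangulation of mesh at most $\delta_M/2$ with vertex set $V_M$. For the root, $\delta_{L_0}:=1$.

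We say that a child $M$ of $L$ is \emph{built for dimension $k$} if (R2) holds with $\rho:=\delta_L/6$, and $\delta_M\le\rho$ is so small that the following holds.
\begin{enumerate}
\item[(D)] Suppose that the vertices of a finite simplicial complex are mapped to $M$ so that the vertices of each simplex go to a set of diameter at most $6N_M\delta_M$. Then there is a continuous extension under which each simplex goes to a set of diameter at most $\rho$.
\end{enumerate}
Condition (D) holds for all small $\delta_M$, because $M$ is a neighborhood retract in a Euclidean space.

\begin{definition}
A finite set $K$ of points of nodes is \emph{sparse} if $\loc(K)$ has diameter at most $4$ and, for every node $M$, the images in $M$ of the points of $K$ that lie over $M$ include at most $N_M$ points at pairwise distances greater than $\delta_M$. A finite set $\Delta\subseteq\bigcup_MV_M$ is \emph{good} if there is a sparse set $K$ such that, for every $M$, each $v\in\Delta\cap V_M$ is within $\delta_M$ of a point of $K\cap M$.
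\end{definition}

A sparse set stays sparse when we add the images of its points in ancestors. The good sets form a simplicial complex $\calG$. Whether a set is good depends only on the nodes that it meets and on their ancestors. The image of a good set under $\loc$ has diameter at most $6$, so $\loc$ extends affinely over the simplices to a map $\lambda:\calG\to\dT$.

The next lemma trades the vertices in a child for a bounded number of vertices in its parent.

\begin{lemma}
\label{lemma:compression}
Let $M$ be a child of $L$ that is built for dimension $k$, and let $\calS$ be a finite subcomplex of $\calG$ of dimension at most $k$. Then $\calS$ can be deformed in $\calG$ into the union of the good simplices of the form $\alpha\cup\beta$, where $\alpha\in\calS\cup\{\emptyset\}$ has no vertex in $M$, $\beta\subseteq V_L$, and $|\beta|\le3N_M$.
\end{lemma}

\begin{proof}
Write $N:=N_M$, $\delta:=\delta_M$, and $\rho:=\delta_L/6$. Let $\calS_M$ be the subcomplex of $\calS$ spanned by the vertices in $M$.

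\step{1} Clusters.

Let $\Delta$ be a simplex of $\calS_M$. Join two of its vertices if their distance in $M$ is at most $3\delta$, and call the components of this graph \emph{clusters}. Since $\Delta$ is good, the graph has no independent set of more than $N$ vertices. So there are at most $N$ clusters. Alternate vertices of a shortest path are independent, so each cluster has diameter at most $6N\delta$.

Order the pairs $(\Delta,c)$, where $c$ is a cluster of $\Delta$, by inclusion in both entries. Let $G$ be the simplicial complex of chains in this order. Forgetting $c$ gives a simplicial map $q$ from $G$ to the barycentric subdivision of $\calS_M$. The chains above $\Delta_0\subset\dots\subset\Delta_l$ correspond to the clusters of $\Delta_0$. Hence $\dim G\le k$, the map $q$ is onto, and each point has at most $N$ preimages.

Send $(\Delta,c)$ to a point of $c$, and extend by (D) to a map $f:G\to M$. For each $a\in G$, the point $f(a)$ is within $\rho$ of a vertex $v$ whose barycentric coordinate $q(a)_v$ is positive.

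\step{2} A cover of $\calS_M$.

Take the cover of $G$ given by (R2). Label each of its sets by a vertex $v'\in V_L$ that is within $\delta_L/2$ of some point of its image under $\pi f$. Let $F_{v'}$ be the image under $q$ of the union of the sets labeled $v'$. The sets $F_{v'}$ form a closed cover of $\calS_M$ of multiplicity at most $3N$. Since $\delta_L/2+2\rho\le\delta_L-\delta$, the set $F_{v'}$ lies in the open set
\[ U_{v'}:=\{b\in\calS_M\colon b_v>0\hbox{ for some }v\in V_M\hbox{ with }d(\pi(v),v')\le\delta_L-\delta\}. \]
Enlarge each $F_{v'}$ to an open subset of $U_{v'}$ without increasing the multiplicity. Let $(\psi_{v'})$ be a subordinate partition of unity.

\step{3} The deformation.

Write a point of $\calS$ as $s=(1-t)a+tb$, where $b\in\calS_M$ and $a$ has no weight in $M$. Set
\[ \psi(s):=(1-t)a+t\sum_{v'}\psi_{v'}(b)\,v'. \]
This map is continuous. Let $K$ be a sparse set that shows that the support of $s$ is good. If $t\psi_{v'}(b)>0$, then $v'$ is within $\delta_L$ of a point of $\pi(K\cap M)$. Therefore $K\cup\pi(K\cap M)$ shows that the union of the supports of $s$ and $\psi(s)$ is good. So the linear homotopy from $s$ to $\psi(s)$ stays in $\calG$.
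\end{proof}

\subsection{Construction of the Tree}

Reserve an infinite group of coordinates of $\ell_1$ for each position in the tree. Once a node $M$ is constructed, identify $V_M$ with a part of its group. For a point $y$ of a node, define $\Phi(y)\in\ell_1^+$ as follows. In the group of each node $M$ over which $y$ lies, take the barycentric coordinates of the image of $y$ in $M$, multiplied by $C/N_M$. All other coordinates are $0$. Then $\|\Phi(y)\|\le2$.

Consider the maps $\ell_1\times I\to\dR^D$ whose components are rational polynomials in $t\in I$ and in finitely many of the coordinates reserved for $L_0,L_1,\dots$. List them as $w_0,w_1,\dots$, each one infinitely often. We write $w_j(y,t)$ for $w_j(\Phi(y),t)$. Note that $w_j(y,t)=w_j(\pi(y),t)$ for $y\in P_j$. Stage $j$ of the construction will rule out all contractions whose state part is close to $w_j$.

Put $a_j:=3\cdot2^{j+1}C$. We use two finite subcomplexes of $\calG$.
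\begin{itemize}
\item $\calG_j$ consists of the good sets with vertices in $P_0,\dots,P_{j-1},L_j$, at most $2a_j$ of them in $L_j$.
\item $\calG'_j$ consists of the good sets with vertices in $P_0,\dots,P_j,L_j$, at most $a_j$ of them in $L_j$.
\end{itemize}

Give $\dT$ the product cell structure of $n$ circles. Let $\theta:\dT\to Y_0$ collapse the $(12C-1)$-skeleton to the base point. Together with the nodes we construct simply connected finite complexes $Y_0\subseteq Y_1\subseteq\cdots$ such that:
\begin{enumerate}
\item[(I1)] The map $\theta\lambda:\calG_j\to Y_j$ is null-homotopic.
\item[(I2)] The map $y\mapsto\theta(\loc\,y)\wedge\theta(\loc\,y)$ from $L_j$ to $Y_j\wedge Y_j$ is $2$-essential.
\end{enumerate}
For $j=0$, property (I1) holds because $\dim\calG_0<2a_0=12C$. Every mod $2$ cohomology class of degree $12C$ on $\dT$ comes from $Y_0$, and two such classes have a nonzero product. By (F1) this gives (I2).

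Suppose that $P_0,\dots,P_{j-1}$, $L_j$, and $Y_j$ have been constructed.

\step{1} The node $P_j$ and its sign.

Set
\[ O_j^\sigma:=\{(y,t)\in L_j\times I\colon w_j(y,t)\in\Omega^\sigma\},\qquad g_j:=\theta rw_j. \]
We regard $g_j$ as a map from $w_j^{-1}(U)$ to $Y_j$. If $g_j$ is $2$-essential on $O_j^\sigma$ for some $\sigma$, fix such a $\sigma$. Use Lemma \ref{lemma:resolution} to build $P_j$ for dimension $\dim L_j$, with (R1) for $g_j$ on $O_j^\sigma$, and give $P_j$ the \emph{opposite} sign $-\sigma$. If there is no such $\sigma$, build $P_j$ for the same dimension using the map in (I2), regarded as a map on $L_j\times I$, and give it the sign $+$.

\step{2} The complex $Y_{j+1}$.

Let $k:=\dim L_j$. By Lemma \ref{lemma:compression}, the $k$-skeleton of $\calG_j'$ can be deformed in $\calG$ into $\calG_j$. By (I1), the map $\theta\lambda:\calG'_j\to Y_j$ extends over the cone on this skeleton. Attach the cone on $\calG_j'$ to $Y_j$ along this extension, and call the result $Y_{j+1}$. Then $\theta\lambda:\calG'_j\to Y_{j+1}$ is null-homotopic.

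Only cells of dimension at least $k+2$ were attached. Hence the inclusion $Y_j\wedge Y_j\to Y_{j+1}\wedge Y_{j+1}$ is $(k+1)$-connected, and by (F1) so is its completion. Since $\dim L_j=k$, the map in (I2) remains $2$-essential as a map from $L_j$ to $Y_{j+1}\wedge Y_{j+1}$.

\step{3} The node $L_{j+1}$.

Set
\[ k_j:=\dim P_j+2a_{j+1}+|V_{P_0}|+\dots+|V_{P_j}|. \]
Build $L_{j+1}$ for dimension $k_j$, with (R1) for the map $L_j\to Y_{j+1}\wedge Y_{j+1}$ of Step 2, regarded as a map on $L_j\times I$. Then (I2) holds for $j+1$. Since $\dim\calG_{j+1}\le k_j$, Lemma \ref{lemma:compression} deforms $\calG_{j+1}$ into $\calG_j'$. So (I1) holds for $j+1$ as well.

\smallskip
This completes the construction. Let $W$ be the inverse limit of the nodes $L_j$. The formula for $\Phi$ applies to points of $W$, which lie over every $L_j$. The weights $C/N_M$ are summable, so a diagonal argument gives the following property.
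\begin{enumerate}
\item[(L)] If $y_l\in L_{j_l}\cup P_{j_l}$ and $j_l\to\infty$, then a subsequence of $\Phi(y_l)$ converges to a point of $\Phi(W)$.
\end{enumerate}
The map $\Phi$ is injective, and we identify points with their images. Define
\[ Z:=W\cup\bigcup_jP_j,\qquad Z^\sigma:=W\cup\bigcup\{P_j\colon P_j\hbox{ has sign }\sigma\}. \]
By (L) these sets are compact. The map $\loc$ is continuous on $Z$, since it is determined by the coordinates of the root.

\subsection{Proof of Proposition \ref{prop:main}}

Let $A$ be the set of Section \ref{section:set} for these data, and put
\[ A_C:=\{(x,u/D)\colon(x,u)\in A\},\qquad Z_C:=\{(z,\tau(\loc\,z)/D)\colon z\in Z\}. \]
We regard them as subsets of $\ell_1^+$. By Lemma \ref{lemma:monovex} the set $A_C$ is closed and monovex. It contains $0$ and $Z_C$, and the points of $Z_C$ have norm at most $3$.

Suppose that $Z_C$ can be contracted to $0$ within norm $C$. Then there is a continuous map $(x,u):Z\times I\to A$ with
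\[ \|x(z,t)\|\le C,\qquad u(z,0)=\tau(\loc\,z),\qquad u(z,1)=0. \]

\step{1} Choice of a stage.

By the Stone--Weierstrass theorem, some map $w$ in our list satisfies $|w-u|<\ep$ on $W\times I$. By (L), for all large $j$ we have $|w-u|<\ep$ on $P_j\times I$, and also
\begin{equation}
\label{equ:valid}
d(w(y,t),Q)<\ep,\qquad|w(y,0)-\tau(\loc\,y)|<\ep,\qquad|w(y,1)|<\ep
\end{equation}
for all $(y,t)\in L_j\times I$. Fix such a $j$ with $w_j=w$.

\step{2} The map $g_j$ is $2$-essential on $O_j^+$ or on $O_j^-$.

Let $V:=\{(y,t)\in L_j\times I\colon w(y,t)\in\calN\}$. By (\ref{equ:valid}) and (E3), this closed set contains $L_j\times\{0\}$ and misses $L_j\times\{1\}$. By (E1), its boundary in $L_j\times I$ lies in $O_j^+\cup O_j^-$. Enlarge $V$ slightly to a subpolyhedron $V'\subseteq V\cup O_j^+\cup O_j^-$ that misses $L_j\times\{1\}$ and whose boundary is a union of two subpolyhedra $F^\sigma\subseteq O_j^\sigma$.

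Suppose that the claim is false. By the homotopy extension property, for each $\sigma$ the map $g_j:V'\to\widehat Y_j$ is homotopic to a map $h^\sigma$ that sends $F^\sigma$ to the base point. The map $h^+\wedge h^-:V'\to\widehat Y_j\wedge\widehat Y_j$ sends the whole boundary of $V'$ to the base point, so it extends by a constant to $L_j\times I$. Its restriction to $L_j\times\{0\}$ is therefore null-homotopic.

On $L_j\times\{0\}$ the map $rw$ is homotopic to $\loc$, by (E3). So the map in (I2) becomes null-homotopic in $\widehat Y_j\wedge\widehat Y_j$. By (F1), the completion map of $Y_j\wedge Y_j$ factors through this space up to homotopy. This contradicts (I2).

\step{3} The certificates define a map to $\calG$.

By Step 2 and the construction of $P_j$, there is a sign $\sigma$ such that $P_j$ has sign $-\sigma$ and $g_j$ is $2$-essential on $\{s\in P_j\times I\colon w(s)\in\Omega^\sigma\}$. By (F2), it is $2$-essential on a compact polyhedron $S$ contained in this set.

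For $s\in S$, let $K(s)$ be the set of $\sigma$-certificates for $x(s)$ that are $2$-close to $B(u(s))$. By (E2) the state $u(s)$ calls $\sigma$, so $K(s)\ne\emptyset$ by (A2). The set-valued function $K$ has a closed graph.

Because of its sign, $P_j$ is disjoint from $Z^\sigma$. Thus every $z\in Z^\sigma$ lies in one of $P_0,\dots,P_{j-1}$ or over $L_{j+1}$. Let $\bar z$ be $z$ in the first case, and the image of $z$ in $L_{j+1}$ in the second. For $M\in\{P_0,\dots,P_{j-1},L_{j+1}\}$ and $v\in V_M$, set
\[ F_v:=\{s\in S\colon\bar z\in M\hbox{ and }d(\bar z,v)\le\delta_M\hbox{ for some }z\in K(s)\}. \]
These sets form a finite closed cover of $S$.

Every finite subset of $\{\bar z\colon z\in K(s)\}$ is sparse. Indeed, each dial of $u(s)$ has an active marker, so the image of this set under $\loc$ has diameter at most $4$. Moreover, points whose images in a node $M$ are more than $\delta_M$ apart have disjoint supports in the group of $M$. Each of them contributes $C/N_M$ to the norm of $x(s)$, which is at most $C$. So there are at most $N_M$ such points.

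It follows that the nerve of the cover $(F_v)$ is a subcomplex of $\calG$. Enlarge the cover slightly without changing the nerve, and let $\psi$ be the map from $S$ to the nerve given by a partition of unity.

Let $s\in F_v$, and let $z\in K(s)$ be as in the definition of $F_v$. Then $\loc(v)$ is within $1$ of $\loc(z)$. By the choice of $U$, the point $\loc(z)$ is within $3$ of $r(u(s))$. By (E2), the latter is within $1$ of $r(w(s))$. Hence, if the enlargement is small enough, $\lambda\psi$ is within $6$ of $rw$, and these two maps are homotopic.

\step{4} The contradiction.

Since $\dim S\le\dim P_j+1\le k_j$, the map $\psi$ is homotopic to a map into the $k_j$-skeleton of the nerve. The vertices of the nerve lie in $P_0,\dots,P_{j-1},L_{j+1}$, and $L_{j+1}$ is built for dimension $k_j$. So Lemma \ref{lemma:compression} deforms this skeleton in $\calG$ into $\calG_j$. By (I1), the map $\theta\lambda\psi:S\to Y_j$ is null-homotopic. But it is homotopic to $\theta rw=g_j$, which is $2$-essential on $S$. This contradiction proves Proposition \ref{prop:main}, and with it Theorem \ref{theorem:main}.\ \rule{0.5em}{0.5em}

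\end{document}
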